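# Pfaffian Formulas for Chow Forms in Dimension at Most Four

Claude

*Autonomous unpublished manuscript*

**Abstract:** We show that the Chow form of every sufficiently ample embedding of a smooth, or Gorenstein, projective variety of dimension at most four is the Pfaffian of a two-term Chow complex. The formula gives the Chow form itself, with no power and no extraneous factor. In particular, the resultant of five forms of degree $d$ in five variables has a Pfaffian formula for every $d\ne5$. Such polynomial formulas were known for $d\le4$ and $d=6,8$. On Cohen–Macaulay varieties of any dimension $k$ we lower the known exponent $k!$ in determinantal formulas by an exponential factor. Finally, we show that the rank 2 bundles needed for a Pfaffian formula do not exist on high Veronese embeddings of $\mathbf P^k$ when $k\ge20$.

---

Let $X$ be a complex projective variety of dimension $k\ge1$, embedded by a very ample line bundle $H$, and put $W=\mathrm H^0(X,H)$. The *Chow form* of $(X,H)$ is the irreducible polynomial in $f_0,\dots,f_k\in W$ that vanishes exactly when these sections have a common zero. It is a form of degree $\deg X$ on the Grassmannian $\mathbf G$ of $(k+1)$-dimensional subspaces of $W$. For $(\mathbf P^k,\mathcal O(d))$ it is the resultant of $k+1$ forms of degree $d$.

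Eisenbud and Schreyer [2003] attach to each sheaf on $X$ a computable complex on $\mathbf G$, built from exterior powers of the tautological subbundle $U$. For a *weakly Ulrich* sheaf $\mathcal F$ of rank $r$ the complex is a single map, and its determinant is the $r$-th power of the Chow form. Suppose in addition that $\mathcal F$ is a bundle of rank 2 with
$$\wedge^2\mathcal F\cong\omega_X\otimes H^{k+1}.$$
We call such a bundle *special*. The map is then skew symmetric, and its Pfaffian is the Chow form itself. In terms of $f_0,\dots,f_k$ it is an alternating matrix whose entries have degree at most one in each $f_i$. We call this a *Pfaffian formula*. A determinantal formula with $r=1$ also gives one, by doubling the matrix.

The difficulty is to find the sheaves, and some hypothesis on $H$ is needed. Anghel [2026] found smooth embedded surfaces with no Ulrich sheaf, and Genc and Lopez [2026] found polarized varieties with no weakly Ulrich bundle.

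On the positive side, Eisenbud and Schreyer settle the case of curves. Coskun and Huizenga [2020] construct rank 2 Ulrich bundles for high multiples of any polarization on a smooth surface. Khetan [2005] gives determinantal formulas for toric threefolds. For a smooth variety of any dimension, Pine [2026] constructs weakly Ulrich bundles of rank $k!$ for high multiples of a polarization. This yields the sixth power of the Chow form of a threefold, and the twenty-fourth power for a fourfold. Our main result removes these powers.

**Theorem 0.1** *Let $X$ be a Gorenstein projective variety of dimension at most 4. For every sufficiently ample $H$ there is a special weakly Ulrich bundle of rank 2 on $(X,H)$. Thus the Chow form of $(X,H)$ has a Pfaffian formula.*

Here a statement holds for *sufficiently ample* $H$ if, given an ample $A$, there is an $n_0$ such that it holds whenever $H\otimes A^{-n_0}$ is nef. We do not restrict to multiples of one line bundle, and there is no congruence condition.

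For arithmetically Gorenstein fourfolds, such as complete intersections, the bound is explicit.

**Theorem 0.2** *Let $X$ be an arithmetically Gorenstein fourfold with $\omega_X\cong\mathcal O_X(\kappa)$. The Chow form of $(X,\mathcal O_X(d))$ has a Pfaffian formula for all $d\ge2\kappa+16$. The resultant of five forms of degree $d$ in five variables has a Pfaffian formula for every $d\neq5$.*

For this resultant the cases $d\le3$ are classical; see Gel'fand, Kapranov and Zelevinsky [1994, Chapter 13]. The cases $d=4,6,8$ are due to Eisenbud and Schreyer, who observed that twists of the Horrocks–Mumford bundle are weakly Ulrich for these three embeddings. We use the same bundle, but pull it back along a finite map $X\to\mathbf P^4$ that varies with $H$. The map is defined by an approximate fourth root of $H$.

The method extends to all dimensions at the cost of a power. Write $k=4a+e$ with $0\le e\le3$, and set
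$$r_k=\frac{k!}{12^a\max(e,1)}.$$
For $k=1,\dots,8$ these numbers are $1,1,2,2,10,30,140,280$.

**Theorem 0.3** *Let $X$ be a Cohen–Macaulay projective variety of dimension $k$. For every sufficiently ample $H$ there is a weakly Ulrich bundle of rank $r_k$ on $(X,H)$, so the $r_k$-th power of the Chow form has a determinantal formula. For $k\le4$ the rank $r_k$ cannot be lowered in general.*

Theorem 0.1 itself does not hold in all dimensions.

**Theorem 0.4** *There is no special weakly Ulrich bundle of rank 2 on $(\mathbf P^k,\mathcal O(d))$ if $k\ge20$ and $d\ge6$, or if $k\ge26$ and $d\ge2$.*

We do not settle the dimensions $5\le k\le19$. In any of them, Theorem 0.1 would produce an indecomposable rank 2 bundle on $\mathbf P^k$. None is known over $\mathbf C$, and Hartshorne [1974] conjectures that there is none for $k\ge7$. We also leave open the following.

**Problem.** *Does the resultant of five quintics in five variables have a Pfaffian formula?*

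Section 1 collects the tools. Theorem 0.1 is proved in Section 2, and Theorem 0.2 in Section 3, where we work out the first new resultant. Sections 4 and 5 contain the proofs of Theorems 0.3 and 0.4.

Several ingredients come from earlier work. Pullbacks of the Horrocks–Mumford bundle under finite self-maps of $\mathbf P^4$ were studied by Decker and Schreyer [1990]. Pine obtains his bundles by pulling back supernatural bundles along a fixed projection and applying asymptotic vanishing. The product construction in Section 4 adapts those of Eisenbud and Schreyer [2003, Proposition 2.6] and [2009].

## 1 Weakly Ulrich sheaves and finite maps

A sheaf $\mathcal F$ with support $X$ is *weakly Ulrich* for $H$ if
$$\mathrm H^i(\mathcal F\otimes H^s)=0\quad\text{for}\quad
\begin{cases}i>0,&s\ge1-i,\\ i<k,&s\le-i-2.\end{cases}$$
We use the following result of Eisenbud and Schreyer [2003, Theorems 0.1 and 3.2, Corollary 3.4].

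**Theorem 1.1** *If $\mathcal F$ is weakly Ulrich of rank $r$, then its Chow complex is a single map*
$$\Psi_{\mathcal F}:\ \bigoplus_p\mathrm H^p(\mathcal F\otimes H^{-p-1})\otimes\wedge^{p+1}U\longrightarrow\bigoplus_p\mathrm H^p(\mathcal F\otimes H^{-p})\otimes\wedge^pU,$$
*and $\det\Psi_{\mathcal F}$ is the $r$-th power of the Chow form of $X$. If moreover $\mathcal F$ is Cohen–Macaulay of rank 2 with $\wedge^2\mathcal F\cong\omega_X\otimes H^{k+1}$, then $\Psi_{\mathcal F}$ is skew symmetric and its Pfaffian is the Chow form of $X$.*

For a vector bundle $\mathcal F$ on a Cohen–Macaulay variety $X$, put
$$D\mathcal F=\mathcal F^*\otimes\omega_X\otimes H^{k+1}.$$
A special bundle satisfies $D\mathcal F\cong\mathcal F$.

**Lemma 1.2** *Let $\mathcal F$ be a vector bundle on a Cohen–Macaulay variety $X$. If*
$$\mathrm H^i(\mathcal F\otimes H^{1-i})=\mathrm H^i(D\mathcal F\otimes H^{1-i})=0\qquad(1\le i\le k),$$
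*then $\mathcal F$ is weakly Ulrich.*

*Proof.* Both sheaves are 1-regular. By Mumford's theorem, both satisfy the first family of vanishing conditions. By Serre duality, $\mathrm H^i(\mathcal F\otimes H^s)$ is dual to $\mathrm H^{k-i}(D\mathcal F\otimes H^{-s-k-1})$. The inequality $s\le-i-2$ is equivalent to $-s-k-1\ge1-(k-i)$, so the second family follows. ∎

Let $\mathcal E$ be a vector bundle on $\mathbf P^N$. A *bound* for $\mathcal E$ is a strictly decreasing sequence of integers $j_1>\dots>j_N$ such that $\mathrm H^i(\mathcal E(j))=0$ for all $j\ge j_i$. The next lemma is an easy case of the estimates for tensor products in Eisenbud and Schreyer [2013].

**Lemma 1.3** *Let $\varphi:X\to\mathbf P^N$ be finite, not necessarily surjective, and put $M=\varphi^*\mathcal O(1)$. Let $\mathcal E$ have bound $(j_i)$. If $\mathcal N$ is a coherent sheaf on $X$ with*
$$\mathrm H^q(\mathcal N\otimes M^{-q})=0\qquad(1\le q\le k),$$
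*then $\mathrm H^i(\varphi^*\mathcal E\otimes M^{j_i}\otimes\mathcal N)=0$ for $1\le i\le N$.*

*Proof.* The sheaf $\varphi_*\mathcal N$ is 0-regular. It therefore has a resolution whose $p$-th term is a sum of copies of $\mathcal O(-p)$. The resolution stays exact after tensoring with $\mathcal E(j_i)$.

We have $\mathrm H^{i+p}(\mathcal E(j_i-p))=0$ for every $p\ge0$, since either $i+p>N$ or $j_i-p\ge j_{i+p}$. Hence $\mathrm H^i(\mathcal E(j_i)\otimes\varphi_*\mathcal N)=0$. By the projection formula this is the group in the statement. ∎

The last tool lets us extract approximate roots of $H$.

**Lemma 1.4** *Fix $n\ge1$.*

*a) There is a finite set $\mathcal R\subset\operatorname{Pic}X$ such that every line bundle can be written as $H=B^n\otimes R$ with $R\in\mathcal R$.*

*b) Let $\mathcal S$ be a finite set of coherent sheaves. If $H$ is sufficiently ample and is written as in a), then for all $e\ge1$ and $S\in\mathcal S$ the sheaf $B^e\otimes S$ has no higher cohomology. It is very ample if $S$ is invertible.*

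*Proof.* a) By the exponential sequence, $\operatorname{Pic}X$ has a divisible subgroup with finitely generated quotient. Thus $\operatorname{Pic}X/n\operatorname{Pic}X$ is finite.

b) Let $A$ be very ample. The vanishing theorem of Fujita [1983] says that for each coherent sheaf $S$ there is a $t\ge0$ such that $S\otimes A^t\otimes P$ has no higher cohomology for any nef line bundle $P$. Choose one $t$ that serves for all the sheaves $S\otimes A^{-q}$ with $S\in\mathcal S$ and $0\le q\le k+1$. Choose $c$ so that $A^c\otimes R^{-1}$ is nef for all $R\in\mathcal R$.

If $H\otimes A^{-nt-c}$ is nef, then so is $(B\otimes A^{-t})^n$. Hence $B^e\otimes A^{-t}$ is nef for all $e\ge1$, which gives the vanishing. It also shows that $B^e\otimes S\otimes A^{-1}$ is 0-regular with respect to $A$, and so globally generated. The last statement follows. ∎

We always include $\mathcal R$ in $\mathcal S$, so that $H$ is very ample.

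## 2 Chow forms as Pfaffians

Let $E$ be the rank 2 bundle on $\mathbf P^4$ of Horrocks and Mumford [1973], twisted so that $\wedge^2E=\mathcal O(-5)$. Its cohomology is computed in their paper and displayed in Eisenbud and Schreyer [2003, Section 5]. In our normalization,
$$h^i(E(j))=h^{4-i}(E(-j)),\qquad\chi(E(j))=\tfrac1{12}(j^2-1)(j^2-24),$$
and:

- $h^0(E(j))=0$ for $j\le4$, and $h^0(E(j))=4,35,100,\dots$ for $j=5,6,7,\dots$;
- $h^1(E(j))=5,10,10,2$ for $j=2,3,4,5$, and $h^1(E(j))=0$ otherwise;
- $h^2(E)=2$, and $h^2(E(j))=0$ for $j\ne0$.

Thus $E$ has the bound
$$(j_1,j_2,j_3,j_4)=(6,1,-1,-4).$$

**Proposition 2.1** *Let $X$ be Gorenstein of dimension $k\le4$, and let $H$ be very ample. Let $M$ be an ample, globally generated line bundle, and let $L$ be a line bundle. Suppose that*

*a) $L^2\cong\omega_X\otimes H^{k+1}\otimes M^5$;*

*b) $\mathrm H^q(L\otimes H^{1-i}\otimes M^{-j_i-q})=0$ for $1\le i,q\le k$.*

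*Let $\varphi:X\to\mathbf P^4$ be given by any five sections of $M$ without common zero. Then $\mathcal F=\varphi^*E\otimes L$ is a special weakly Ulrich bundle on $(X,H)$.*

*Proof.* Such sections exist because $k\le4$, and $\varphi$ is finite because $M$ is ample. We have $\wedge^2\mathcal F=M^{-5}\otimes L^2$, so $\mathcal F$ is special by a).

By b), Lemma 1.3 applies to $\mathcal N=L\otimes H^{1-i}\otimes M^{-j_i}$. It gives $\mathrm H^i(\mathcal F\otimes H^{1-i})=0$ for $1\le i\le k$. Since $D\mathcal F\cong\mathcal F$, Lemma 1.2 finishes the proof. ∎

For $k=4$ the conditions in b) pull in opposite directions. Roughly, the case $i=1$ asks that $H$ be more positive than $M^3$, and the case $i=4$ asks that it be less positive than $M^5$. The room between these bounds absorbs both the canonical class and the parity condition a).

*Proof of Theorem 0.1.* Suppose first that $2\le k\le4$. Using Lemma 1.4 with $n=8$, write $H=B^8\otimes R$. Put
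$$T=\omega_X\otimes R^{k+1},\qquad M=B^2\otimes T,\qquad L=B^{4k+9}\otimes T^3.$$
Then
$$L^2\otimes M^{-5}=B^{8(k+1)}\otimes T=\omega_X\otimes H^{k+1},$$
which is condition a) of Proposition 2.1.

The line bundle in condition b) is
$$B^{e}\otimes T^{3-j_i-q}\otimes R^{1-i},\qquad e=4k+17-8i-2j_i-2q.$$
Since $q\le k$, we have $e\ge2k+17-8i-2j_i$. For $i=1,2,3,4$ this last number is
$$2k-3,\qquad2k-1,\qquad2k-5,\qquad2k-7.$$
Consequently
$$2k+17-8i-2j_i\ge1\qquad\text{for }2\le k\le4,\ 1\le i\le k.\tag{$*$}$$

As $H$ varies, the bundles $T$ and $T^{3-j_i-q}\otimes R^{1-i}$ range over a finite set. By Lemma 1.4 b), if $H$ is sufficiently ample then $M$ is very ample and condition b) holds. Proposition 2.1 now gives the bundle, and Theorem 1.1 gives the formula.

If $k=1$, take $\mathcal F=H\oplus(\omega_X\otimes H)$. This bundle is special, and $\mathrm H^1(\mathcal F)=0$ for sufficiently ample $H$. So Lemma 1.2 applies. ∎

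## 3 Veronese embeddings and five forms in five variables

**Proposition 3.1** *Let $X$ be an arithmetically Gorenstein fourfold with $\omega_X\cong\mathcal O_X(\kappa)$. Let $d,m\ge1$ satisfy*
$$\frac{d+\kappa}5<m<\frac{5d-\kappa}{15},\qquad d+m\equiv\kappa\pmod2.$$
*Let $\varphi:X\to\mathbf P^4$ be given by five forms of degree $m$ without common zero on $X$. Then*
$$\varphi^*E\otimes\mathcal O_X\!\left(\tfrac{\kappa+5d+5m}2\right)$$
*is a special weakly Ulrich bundle on $(X,\mathcal O_X(d))$.*

*Proof.* Condition a) of Proposition 2.1 is clear. The sheaves $\mathcal O_X(t)$ have no intermediate cohomology, and $\mathrm H^4(\mathcal O_X(t))=0$ for $t>\kappa$. So condition b) holds if
$$\tfrac12(\kappa+5d+5m)+(1-i)d-(j_i+4)m>\kappa\qquad(1\le i\le4).$$
For $i=1,2,3,4$ this asks for the positivity of
$$u=5d-15m-\kappa,\qquad3d-5m-\kappa,\qquad d-m-\kappa,\qquad v=5m-d-\kappa.$$
The hypothesis says that $u,v>0$. The two middle numbers equal $(2u+v+10m)/3$ and $(u+2v+2m)/3$, so they are positive too. ∎

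*Proof of Theorem 0.2.* The open interval for $m$ has length $(2d-4\kappa)/15$. If $d\ge2\kappa+16$ this exceeds 2, so the interval contains an integer of each parity. Since $\kappa+5$ is the socle degree of an Artinian reduction of the coordinate ring, we have $\kappa\ge-5$. Thus $d+\kappa>0$, and these integers are positive. Proposition 3.1 and Theorem 1.1 give the first statement.

For $\mathbf P^4$ we have $\kappa=-5$, so all $d\ge6$ are covered. For $d=4$, take $m=1$.

It remains to treat $d\le3$. Directly from the definition, $\mathcal O(a)$ is weakly Ulrich on $(\mathbf P^k,\mathcal O(d))$ if and only if
$$(k-1)d-k\le a\le2d-1.\tag{$**$}$$
For $k=4$ such an $a$ exists when $d\le3$. This gives the classical determinantal formulas, and hence Pfaffian ones. ∎

On $\mathbf P^4$ we may take $\varphi=(x_0^m:\dots:x_4^m)$. The first values of $m$ give the following degrees. The first row is the result of Eisenbud and Schreyer.

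| $m$ | $d$ |
|---|---|
| 1 | 4, 6, 8 |
| 2 | 7, 9, 11, 13 |
| 3 | 10, 12, 14, 16, 18 |
| 4 | 13, 15, 17, 19, 21, 23 |

**Example 3.2 Five forms of degree seven.** Take $m=2$, so that $\mathcal F=(\varphi^*E)(20)$. We have
$$\varphi_*\mathcal O(c)=\bigoplus_j\mathcal O(j)^{\binom5{c-2j}}.$$
From the cohomology of $E$ we find
$$h^p(\mathcal F(-7p))=5477,\ 30,\ 0,\ 60,\ 215\qquad(p=0,\dots,4).$$
So the resultant is the Pfaffian of a skew symmetric map $C^*(-1)\to C$, where
$$C=\mathcal O^{5477}\oplus U^{30}\oplus(\wedge^3U)^{60}\oplus(\wedge^4U)^{215}.$$
This bundle has rank $7302$ and first Chern class $-1250$. The Pfaffian therefore has degree $3651-1250=2401=7^4$ in the Plücker coordinates, as it must.

**Remark 3.3** For $d=5$ the bundle $\mathcal F=E(12)$ has $D\mathcal F=E(13)$, and it is weakly Ulrich by Lemma 1.2. So the square of the resultant of five quintics has a determinantal formula. This bundle is not special, and we do not obtain a Pfaffian.

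**Remark 3.4** One cannot replace "weakly Ulrich" by "Ulrich" in Theorem 0.1. If $6$ divides $d$, every Ulrich sheaf on $(\mathbf P^4,\mathcal O(d))$ has rank divisible by $24$, by Eisenbud and Schreyer [2003, Corollary 5.3].

## 4 Higher dimensions

The pullback argument works for any bundle on projective space that is weakly Ulrich with room to spare. We say that a bundle $\mathcal E$ on $\mathbf P^l$ has *margin $s$ at step $h$* if
$$\mathrm H^i(\mathcal E(t))=0\quad\text{for}\quad
\begin{cases}i>0,&t\ge(1-i)h-s,\\ i<l,&t\le-(i+2)h+s.\end{cases}$$

**Proposition 4.1** *For all $k\ge1$ and $b\ge5$ there is a bundle of rank $r_k$ on $\mathbf P^k$ with margin $s=b-5$ at step $h=8b$.*

*Proof.* We first treat $\mathbf P^l$ for $l\le4$. The line bundles $\mathcal O_{\mathbf P^1}(8b)$ and $\mathcal O_{\mathbf P^2}(12b)$ have the required margin.

For $l=3,4$, let $\varphi:\mathbf P^l\to\mathbf P^4$ be a finite map given by forms of degree $2b$, and put
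$$\mathcal E=(\varphi^*E)\bigl((4l+9)b\bigr).$$
Lemma 1.3 applies to $\mathcal N=\mathcal O(c)$ for every $c\ge2bl$. Hence for $i>0$ we have $\mathrm H^i(\mathcal E(t))=0$ whenever $(4l+9)b+t\ge2b(j_i+l)$. By $(*)$, this includes all $t\ge(1-i)h-b$.

Since $\wedge^2\mathcal E=\mathcal O((l+1)h)$, the group $\mathrm H^i(\mathcal E(t))$ is dual to
$$\mathrm H^{l-i}\bigl(\mathcal E(-(l+1)h-t-l-1)\bigr).$$
So for $i<l$ it vanishes when $t\le-(i+2)h+b-l-1$. Thus $\mathcal E$ has margin $b-5$.

In general, write $k=l_1+\dots+l_n$, where every $l_a$ is 4 except possibly the last, which lies between 1 and 4. Let $\mathcal E_a$ be the bundle just constructed on $\mathbf P^{l_a}$, and put $o_a=l_1+\dots+l_{a-1}$. Multiplication of binary forms gives a finite flat map
$$\mu:\mathbf P^{l_1}\times\dots\times\mathbf P^{l_n}\to\mathbf P^k$$
of degree $k!/\prod l_a!$, with $\mu^*\mathcal O(1)=\mathcal O(1,\dots,1)$. The bundle
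$$\mathcal E=\mu_*\bigl(\mathcal E_1(o_1h)\boxtimes\dots\boxtimes\mathcal E_n(o_nh)\bigr)$$
has rank $r_k$.

Suppose that $\mathrm H^i(\mathcal E(t))\ne0$. By the Künneth formula, $i=\sum i_a$ with $\mathrm H^{i_a}(\mathcal E_a(t+o_ah))\ne0$ for every $a$.

If $i>0$, let $a$ be the last index with $i_a>0$. Then $i\le o_a+i_a$, and
$$t<(1-i_a-o_a)h-s\le(1-i)h-s.$$
If $i<k$, let $a$ be the first index with $i_a<l_a$. Then $i\ge o_a+i_a$, and
$$t>-(i_a+o_a+2)h+s\ge-(i+2)h+s.$$
So $\mathcal E$ has margin $s$. ∎

*Proof of Theorem 0.3.* Take $b=k+6$ in Proposition 4.1. This gives a bundle $\mathcal E$ of rank $r_k$ on $\mathbf P^k$ with margin $k+1$ at step $h=8b$. The numbers
$$n_i=(1-i)h-k-1$$
form a bound for $\mathcal E$. By Serre duality they also form a bound for $\mathcal E'=\mathcal E^*((k+1)h)$.

Using Lemma 1.4 with $n=h$, write $H=M^h\otimes R$. If $H$ is sufficiently ample, then $M$ is very ample. Choose a finite map $\varphi:X\to\mathbf P^k$ with $\varphi^*\mathcal O(1)=M$, and put $\mathcal F=\varphi^*\mathcal E$. Then
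$$\begin{aligned}
\mathcal F\otimes H^{1-i}&=\varphi^*\mathcal E\otimes M^{n_i}\otimes\bigl(M^{k+1}\otimes R^{1-i}\bigr),\\
D\mathcal F\otimes H^{1-i}&=\varphi^*\mathcal E'\otimes M^{n_i}\otimes\bigl(M^{k+1}\otimes\omega_X\otimes R^{k+2-i}\bigr).
\end{aligned}$$
Let $\mathcal N$ be either sheaf in parentheses. For $q\le k$, the sheaf $\mathcal N\otimes M^{-q}$ is a positive power of $M$ tensored with one of finitely many fixed sheaves. By Lemma 1.4 it has no higher cohomology when $H$ is sufficiently ample. Lemmas 1.3 and 1.2 show that $\mathcal F$ is weakly Ulrich, and Theorem 1.1 gives the formula.

For the last statement only $k=3,4$ need an argument. Let $X$ be a smooth hypersurface of degree $k+2$ in $\mathbf P^{k+1}$. A weakly Ulrich sheaf $\mathcal F$ on $X$ has $\mathrm H^i(\mathcal F\otimes H^s)=0$ for $i<k$ and $s\ll0$, so it is locally free. Since $k\ge3$, the definition also gives
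$$\mathrm H^0(\mathcal F\otimes H^{-2})=\mathrm H^k(\mathcal F\otimes H^{-2})=0.$$
But $\operatorname{Pic}X$ is generated by $\mathcal O_X(1)$ and $\omega_X$ is trivial. Thus every line bundle on $X$ has nonzero $\mathrm H^0$ or nonzero $\mathrm H^k$, and $\mathcal F$ cannot have rank 1. ∎

## 5 Bundles of rank two on large projective spaces

By $(**)$ there is no weakly Ulrich line bundle on $(\mathbf P^k,\mathcal O(d))$ when $k\ge5$ and $d\ge3$. Direct summands of weakly Ulrich bundles are weakly Ulrich, so one of rank 2 would be indecomposable. For large $k$ we can exclude special ones by bounding the second Chern class from both sides.

A bundle on $\mathbf P^k$ is *supernatural* with roots $z_1>\dots>z_k$ if these integers are the roots of its Hilbert polynomial, and its twist by $t$ has cohomology only in degree $\#\{l:z_l>t\}$. We use the theorem of Eisenbud and Schreyer [2009] that the cohomology table of every vector bundle on $\mathbf P^k$ is a positive rational combination of tables of supernatural bundles.

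**Proposition 5.1** *Let $\mathcal F$ be a special weakly Ulrich bundle of rank 2 on $(\mathbf P^k,\mathcal O(d))$, with $k\ge2$. Put $\Delta=c_2(\mathcal F)-c_1(\mathcal F)^2/4$. Then*
$$\frac{(k-11)d^2-(k+1)}{12}\ \le\ \Delta\ \le\ \left(\frac{(k+1)d}2\tan\frac\pi{2k}\right)^2.$$

*Proof.* We first extend the vanishing to all twists:
$$\mathrm H^i(\mathcal F(t))=0\quad\text{for}\quad
\begin{cases}i>0,&t\ge(1-i)d,\\ i<k,&t\le-(i+2)d.\end{cases}\tag{1}$$
The Koszul complex shows that $\mathrm H^i(\mathcal F(t+1))=0$ if $\mathrm H^{i+p}(\mathcal F(t-p))=0$ for all $p\ge0$. The first line of (1) follows by descending induction on $i$ and ascending induction on $t$, starting from $t=(1-i)d$. The second line follows by duality.

Put $c_j'=\frac{k+1}2-j$ for $1\le j\le k$, and $x=t+\frac{(k+1)d}2$. Then
$$\sum c_j'=0,\qquad\sum c_j'^2=\frac{k(k^2-1)}{12}.$$
The Chern roots of $\mathcal F$ are $\frac{(k+1)(d-1)}2\pm\sqrt{-\Delta}$. By Riemann–Roch,
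$$P(x):=\frac{k!}2\,\chi(\mathcal F(t))=\frac12\sum_\pm\prod_{j=1}^k\bigl(x-c_j'\pm\sqrt{-\Delta}\bigr).\tag{2}$$
The coefficient of $x^{k-2}$ in $P$ is $-\binom k2\bigl(\Delta+\frac{k+1}{12}\bigr)$.

*The lower bound.* Every supernatural table occurring in the decomposition of the table of $\mathcal F$ satisfies (1). We claim that its roots satisfy $|z_i+id|\le d$.

Let $z_i-l$ be the largest integer below $z_i$ that is not a root. This twist has nonzero $\mathrm H^{i+l-1}$, so (1) gives $z_i-l<(2-i-l)d$. Hence
$$z_i\le(1-i)d-(l-1)(d-1)\le(1-i)d.$$
The smallest non-root above $z_i$ gives $z_i\ge-(i+1)d$ in the same way. This proves the claim.

Thus $P$ is a convex combination of polynomials $\prod(x-y_i)$ with $y_i=d(c_i'+\epsilon_i)$ and $|\epsilon_i|\le1$. The function $-\sum_{i<j}y_iy_j$ is affine in each $\epsilon_i$, so it attains its minimum at a point where every $\epsilon_i$ is $\pm1$. If $u$ of the signs are negative, then
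$$\sum\epsilon_i=k-2u,\qquad\sum c_i'\epsilon_i\ge-u(k-u).$$
At such a point,
$$\begin{aligned}
-2\sum_{i<j}y_iy_j&=\sum y_i^2-\Bigl(\sum y_i\Bigr)^2\\
&\ge d^2\Bigl(\sum c_i'^2+k-2u(k-u)-(k-2u)^2\Bigr)\\
&\ge d^2\Bigl(\sum c_i'^2+k-k^2\Bigr)\ =\ d^2k(k-1)\frac{k-11}{12}.
\end{aligned}$$
Comparing coefficients of $x^{k-2}$ gives $\Delta+\frac{k+1}{12}\ge\frac{(k-11)d^2}{12}$.

*The upper bound.* We may assume $\Delta=a^2$ with $a>0$. Put $x_0=(k+1)d/2$, and for $x\ge x_0$ set
$$\theta(x)=\sum_j\arctan\frac a{x-c_j'}.$$
By (2), $P(x)$ is a positive multiple of $\cos\theta(x)$. By (1), $P(x)\ge0$ for $x=x_0,x_0+1,\dots$.

The function $\theta$ decreases to 0. Also $\theta(x)-\theta(x+1)<\pi/2$, because this difference telescopes. If $\theta(x_0)>\pi/2$, then the last $x$ in the progression with $\theta(x)>\pi/2$ would have $\theta(x)<\pi$. This would give $P(x)<0$. Hence $\theta(x_0)\le\pi/2$.

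Finally, $\arctan(a/x)$ is convex for $x>0$, so $k\arctan(a/x_0)\le\theta(x_0)\le\pi/2$. This is the upper bound. ∎

*Proof of Theorem 0.4.* The number $\frac{k+1}2\tan\frac\pi{2k}$ decreases with $k$, and at $k=20$ its square is less than $0.683$. If the bundle exists and $k\ge20$, Proposition 5.1 therefore gives
$$(k-11)d^2-(k+1)<8.2\,d^2,$$
that is, $(k-19.2)\,d^2<k+1$. This is false for $k\ge20$ and $d\ge6$, and also for $k\ge26$ and $d\ge2$. ∎

Theorem 0.4 concerns formulas that come from Chow complexes of sheaves. It does not exclude Pfaffian expressions of some other origin.
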